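\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

{\theoremstyle{definition}\newtheorem{df}{Definition}[section]}
{\theoremstyle{definition}\newtheorem{rem}[df]{Remark}}
{\theoremstyle{definition}\newtheorem{ex}[df]{Example}}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{thm}[df]{Theorem}
\newtheorem{prob}[df]{Problem}
\newtheorem{cor}[df]{Corollary}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\Isom}{\mathrm{Isom}_0}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\bDiff}{\widetilde{\mathrm{Diff}}}
\newcommand{\Td}{\mathrm{Td}}

\title{On the full mass linearity of mass linear functions on smooth polytopes}
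\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every mass linear function on a smooth polytope is fully mass linear, which answers a question of McDuff and Tolman in all dimensions.
The proof shows that a unipotent cohomology isomorphism between toric bundles over $\bbC P^1$ preserves the Chern classes.
There are two applications:
(1) for a toric Fano manifold, the fundamental group of the isometry group injects into that of the symplectomorphism group, and
(2) in complex dimension at least three, a circle in the torus has finite order as a loop of block diffeomorphisms if and only if its generator is mass linear.
\end{abstract}

\maketitle

\section{Introduction}

A symplectic toric manifold $M$, acted on by an $n$-torus $T=\frt/\frt_\bbZ$, is determined by its moment polytope
\[ \Delta(\kappa)=\{p\in\frt^*\mid \ell_i(p):=\langle p,v_i\rangle+\kappa_i\geq 0\ \ (i=1,\ldots,m)\}. \]
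Here the primitive inward normals $v_i\in\frt_\bbZ$ of the facets through any vertex form a basis of $\frt_\bbZ$, and such a polytope is called \textit{smooth}.
For $0\leq k\leq n$, let $B_k(\kappa)$ be the barycenter of the union of the $k$-dimensional faces, each face carrying its lattice measure.
Thus $B_n(\kappa)$ is the center of mass.
An element $H\in\frt$ is called \textit{mass linear} if there are constants $\gamma_1,\ldots,\gamma_m$, the \textit{coefficients} of $H$, such that
\[ \langle B_n(\kappa),H\rangle=\gamma_1\kappa_1+\cdots+\gamma_m\kappa_m \]
whenever $\kappa$ varies without changing the normal fan.

This notion is due to McDuff and Tolman \cite{MT1}.
They showed that if the circle $\Lambda_H\subseteq T$ generated by $H\in\frt_\bbZ$ is contractible in $\Symp(M)$, then $H$ is mass linear.
Shelukhin \cite{Sh} found further necessary conditions for contractibility, namely
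\begin{equation}\label{eq:full}
\langle B_0(\kappa),H\rangle=\langle B_1(\kappa),H\rangle=\cdots=\langle B_n(\kappa),H\rangle .
\end{equation}
A mass linear function satisfying (\ref{eq:full}) is called \textit{fully mass linear}.
McDuff and Tolman asked whether these conditions contain anything new (\cite{MT2}; see also \cite{McD}).

\begin{prob}\label{problem}
Is every mass linear function on a smooth polytope fully mass linear?
\end{prob}

The following partial answers are known.
First, the answer is affirmative for the \textit{inessential} functions, which come from symmetries of the polytope.
However, essential mass linear functions exist already in dimension three \cite{MT1}.
Second, McDuff \cite{McD} gave a cohomological criterion for mass linearity and proved $\langle B_k,H\rangle=\langle B_n,H\rangle$ for some values of $k$ at the two ends of the range.
Third, McDuff and Tolman classified the mass linear functions for $n\leq 4$, and the answer is affirmative in these dimensions \cite{MT1,MT2}.
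As far as we know, the problem has remained open for $n\geq 5$.

We solve it in all dimensions, in a stronger form.

\begin{thm}\label{main 1}
Every mass linear function on a smooth polytope $\Delta$ is fully mass linear.
Moreover, its coefficients satisfy
\[ \sum_{i=1}^m\gamma_i\int_\Delta f(\ell_i(p))\,dp=0 \]
for every continuous function $f\colon\bbR\to\bbR$.
\end{thm}

The case $f(t)=t$ of this identity is just a restatement of mass linearity.

To state the applications, let $\Isom(M)$ be the identity component of the group of K\"ahler isometries of $M$, which is described in Section 4.
Let $\hAut(M)$ be the monoid of self homotopy equivalences of $M$.

\begin{thm}\label{main 2}
Let $M$ be a toric Fano manifold with any toric K\"ahler class.
Then every mass linear function on its moment polytope is inessential, and the map $\pi_1(\Isom(M))\to\pi_1(\hAut(M))$ is injective.
In particular, $\pi_1(\Isom(M))\to\pi_1(\Symp(M))$ is injective.
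\end{thm}

\begin{thm}\label{main 3}
Let $M$ be a symplectic toric manifold of complex dimension $n\geq 3$, and let $H\in\frt_\bbZ$.
Then the following are equivalent:
\begin{itemize}
\item[(a)] $H$ is mass linear;
\item[(b)] $\Lambda_H$ has finite order in $\pi_1(\hAut(M))$;
\item[(c)] $\Lambda_H$ has finite order in $\pi_1(\bDiff(M))$, where $\bDiff(M)$ is the block diffeomorphism group.
\end{itemize}
\end{thm}

Condition (c) says that some power of $\Lambda_H$, viewed as a diffeomorphism of $M\times S^1$, extends to a diffeomorphism of $M\times D^2$.
We do not decide whether an essential mass linear function always gives a loop of finite order in $\Symp(M)$.

The computation in Section 2.2 resembles a method of Hasui \cite{Has} for bundle-type quasitoric manifolds.
He brings a cohomology isomorphism into block triangular form, substitutes it into the defining relations, and reads off equations for the off-diagonal block.
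For the fiber $\bbC P^2\sharp\bbC P^2$ these equations force the block to vanish.
For certain six-manifolds they do not, and he checks instead that they force the characteristic classes to be preserved.
We consider similar equations for bundles over $\bbC P^1$ with an arbitrary projective toric fiber.
The equations turn out to be McDuff's criterion for mass linearity, and Problem \ref{problem} becomes the question whether they force the Chern classes to be preserved.
The cohomology ring of a toric manifold does not even determine its homotopy type \cite{FGIL}, so one cannot appeal to a general rigidity theorem here.
The new step is to apply the localization formula to all the $m$ circles generated by $v_1,\ldots,v_m$ and to add the results.
The fixed components of different circles fall into groups, and each group cancels by one of the equations.

Section 2 fixes the notation and derives the equations.
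Section 3 contains the key lemma (Lemma \ref{key}) and the proof of Theorem \ref{main 1}.
Theorems \ref{main 2} and \ref{main 3} are proved in Sections 4 and 5 respectively.

\section{Preliminaries}

\subsection{Basics of toric manifolds}

For the facts in this subsection, see \cite{CLS}.
We fix a smooth polytope with normal fan $\Sigma$ and denote the projective toric manifold of $\Sigma$ by $M$.
The \textit{chamber} $\calC\subseteq\bbR^m$ is the open set of those $\kappa$ for which $\Delta(\kappa)$ has normal fan $\Sigma$.

Let $K$ be the simplicial complex of the subsets $J\subseteq[m]:=\{1,\ldots,m\}$ such that $\{v_j\}_{j\in J}$ spans a cone of $\Sigma$.
For $J\subseteq[m]$ we put
\[ F_J:=\{p\in\Delta(\kappa)\mid \ell_j(p)=0\text{ for all }j\in J\}. \]
For $\kappa\in\calC$, this set is nonempty exactly when $J\in K$, and then it corresponds to a toric submanifold $M_J$ of complex codimension $|J|$.
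We abbreviate $J\cup\{j\}$, $J\setminus\{j\}$ and $M_{\{j\}}$ to $J\cup j$, $J\setminus j$ and $M_j$.

Let $D_j\in H^2(M;\bbZ)$ be the Poincar\'e dual of $M_j$, and put $D_J:=\prod_{j\in J}D_j$.
The ring $H^*(M;\bbZ)$ is generated by $D_1,\ldots,D_m$, subject to the relations
\[ D_U=0\quad(U\notin K),\qquad \sum_{i}\langle p,v_i\rangle D_i=0\quad(p\in\frt_\bbZ^*). \]
The total Chern class of $M$ is $\prod_i(1+D_i)$.
Cohomology has real coefficients unless we say otherwise.

As $\kappa$ runs through $\calC$, the class $\omega:=\sum\kappa_iD_i$ runs through the ample cone.
The lattice volume of $F_J$ is
\begin{equation}\label{eq:vol}
V_J(\kappa)=\int_M D_J\,e^{\omega},
\end{equation}
where both sides are zero if $J\notin K$.
The ample cone is open in $H^2(M)$, and $H^2(M)$ generates $H^*(M)$.
Hence the powers $\omega^k$ span $H^{2k}(M)$, and Poincar\'e duality gives the following.

\begin{lem}\label{duality}
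A homogeneous class $a\in H^*(M)$ is zero if $\int_M a\,e^\omega=0$ for all $\kappa\in\calC$.
\end{lem}

We also need the localization formula for the circle generated by $v_i$.
Its fixed components are the submanifolds $M_J$ for which $J\in K$ is minimal subject to $v_i\in\mathrm{span}\{v_l\}_{l\in J}$.
For such $J$ we write $v_i=\sum_{l\in J}w_lv_l$.
The nonzero integers $w_l$ are the weights of the normal bundle of $M_J$, and $\ell_i$ is constant on $F_J$.

\begin{thm}[Duistermaat--Heckman, Berline--Vergne, Atiyah--Bott; see \cite{DH,AB}]\label{localization}
For $\kappa\in\calC$ and $u\in\bbC\setminus\{0\}$,
\[ \int_{\Delta(\kappa)}e^{-u\ell_i(p)}\,dp=\sum_J e^{-u\ell_i(F_J)}\int_M\frac{D_J\,e^\omega}{\prod_{l\in J}(D_l+w_lu)}, \]
where the sum is over the fixed components $M_J$ of the circle generated by $v_i$.
\end{thm}

The denominators are invertible because the classes $D_l$ are nilpotent.

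\subsection{Toric bundles over $\bbC P^1$}

For $\xi\in\frt_\bbZ$, consider the fan in $\frt\oplus\bbR$ whose cones are spanned by a cone of $\Sigma$ and at most one of the vectors $(0,1)$ and $(-\xi,-1)$.
Its toric manifold $E_\xi$ is projective.
It is an $M$-bundle over $\bbC P^1$ whose clutching function is $\Lambda_\xi$, up to the orientation of the equator.
In particular $E_0=M\times\bbC P^1$.

For $R=\bbZ$, $\bbQ$ or $\bbR$, the ring $H^*(E_\xi;R)$ is generated by classes $z_1,\ldots,z_m,x$ of degree two, subject to
\[ x^2=0,\qquad z_U:=\prod_{j\in U}z_j=0\ \ (U\notin K),\qquad \sum_i\langle p,v_i\rangle z_i=\langle p,\xi\rangle x\ \ (p\in\frt_\bbZ^*). \]
Here $x$ comes from the base and $z_i$ restricts to $D_i$ on the fiber.
We have $H^*(E_\xi;R)/(x)=H^*(M;R)$, and multiplication by $x$ identifies $H^*(M;R)$ with the ideal $(x)$.
The total Chern class of $E_\xi$ is $(1+x)^2\prod_i(1+z_i)$.

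\begin{df}
A graded $R$-algebra isomorphism $\varphi\colon H^*(E_\xi;R)\to H^*(E_{\xi'};R)$ is \textit{unipotent} if it fixes $x$ and induces the identity on $H^*(M;R)$.
Equivalently, there is $\gamma\in R^m$ such that
\begin{equation}\label{eq:unipotent}
\varphi(x)=x,\qquad \varphi(z_i)=z_i+\gamma_ix\quad(i=1,\ldots,m).
\end{equation}
\end{df}

\begin{df}
A vector $\gamma\in\bbR^m$ is \textit{admissible} if
\begin{equation}\label{eq:adm}
\sum_{j\in U}\gamma_jD_{U\setminus j}=0\ \text{ in }H^*(M)\quad\text{for every }U\subseteq[m]\text{ with }U\notin K.
\end{equation}
\end{df}

\begin{lem}\label{unipotent}
For $\gamma\in R^m$, the formulas $(\ref{eq:unipotent})$ define an isomorphism from $H^*(E_\xi;R)$ to $H^*(E_{\xi'};R)$ if and only if $\gamma$ is admissible and $\xi-\xi'=\sum\gamma_iv_i$.
\end{lem}

\begin{proof}
We substitute (\ref{eq:unipotent}) into the relations of $H^*(E_\xi;R)$ and compute in $H^*(E_{\xi'};R)$.
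The linear relation attached to $p$ becomes $\langle p,\xi'+\sum\gamma_iv_i-\xi\rangle x$.
For $U\notin K$, the monomial $z_U$ becomes
\[ \prod_{j\in U}(z_j+\gamma_jx)=x\sum_{j\in U}\gamma_jz_{U\setminus j}, \]
which vanishes exactly when (\ref{eq:adm}) holds for $U$.
Thus the stated conditions are equivalent to $\varphi$ being well defined.
When they hold, $-\gamma$ defines the inverse.
\end{proof}

\begin{rem}\label{null loop}
Suppose that $\Lambda_\xi$ is contractible in $\hAut(M)$.
A contraction gives a fiber homotopy equivalence between $E_\xi$ and $E_0$ which is the identity on one fiber, and hence a unipotent isomorphism over $\bbZ$.
Therefore $\xi=\sum\gamma_iv_i$ for some admissible $\gamma\in\bbZ^m$.
\end{rem}

\subsection{Mass linear functions}

For $\gamma\in\bbR^m$ we put
\[ H_\gamma:=-\sum_i\gamma_iv_i,\qquad h_\gamma(p):=\sum_i\gamma_i\ell_i(p)=\sum_i\gamma_i\kappa_i-\langle p,H_\gamma\rangle,\qquad G_J(\kappa):=\int_{F_J}h_\gamma . \]
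The integral is taken with the lattice measure, and $G_J=0$ if $J\notin K$.

Translating $\Delta(\kappa)$ by $q\in\frt^*$ replaces $\kappa_i$ by $\kappa_i-\langle q,v_i\rangle$.
Hence a mass linear function with coefficients $\gamma$ must be equal to $H_\gamma$.
By the formula for $h_\gamma$, the function $H_\gamma$ is mass linear with coefficients $\gamma$ if and only if $G_\emptyset=0$ on $\calC$.
In that case, the equality $\langle B_{n-k},H_\gamma\rangle=\langle B_n,H_\gamma\rangle$ is equivalent to
\begin{equation}\label{eq:skeleton}
\sum_{|J|=k}G_J=0 .
\end{equation}

The next lemma is in substance due to McDuff \cite{McD}.

\begin{lem}\label{mass linear implies admissible}
Let $\gamma$ be the coefficient vector of a mass linear function.
Then
\begin{equation}\label{eq:GJ}
G_J=-\sum_{j\in J}\gamma_jV_{J\setminus j}
\end{equation}
on $\calC$ for every $J\subseteq[m]$, and $\gamma$ is admissible.
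\end{lem}

\begin{proof}
Let $j\notin J$ and put $\partial_j:=\partial/\partial\kappa_j$.
Increasing $\kappa_j$ leaves the affine span of $F_J$ unchanged.
If the facet $F_{J\cup j}$ of $F_J$ is nonempty, it moves outward at unit lattice speed, since the polytope is smooth.
Also $\partial_jh_\gamma=\gamma_j$.
Therefore
\[ \partial_jV_J=V_{J\cup j},\qquad \partial_jG_J=G_{J\cup j}+\gamma_jV_J, \]
and these identities hold trivially if $J\notin K$.
By induction on $|J|$ we get
\[ \Big(\prod_{j\in J}\partial_j\Big)G_\emptyset=G_J+\sum_{j\in J}\gamma_jV_{J\setminus j}. \]
The left side is zero, which proves (\ref{eq:GJ}).
For $J\notin K$ we have $G_J=0$, so (\ref{eq:adm}) follows from (\ref{eq:vol}) and Lemma \ref{duality}.
\end{proof}

\begin{df}
A vector $\gamma\in\bbR^m$ is \textit{inessential} if $\sum_{i:\,D_i=L}\gamma_i=0$ for every $L\in H^2(M;\bbZ)$.
In this case we also call the function $H_\gamma$ inessential.
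\end{df}

This is the definition of \cite{MT1}: two facets are equivalent in their sense exactly when the corresponding classes $D_i$ are equal.

\begin{ex}[\cite{MT1}]\label{example}
Let $M$ be the projectivization of a sum of three line bundles over $\bbC P^1$.
In a suitable basis $y,y'$ of $H^2(M;\bbZ)$ we have $D_j=y+a_jy'$ for $j=1,2,3$ and $D_4=D_5=y'$.
The minimal non-faces are $\{1,2,3\}$ and $\{4,5\}$.
So $\gamma$ is admissible exactly when
\[ \gamma_1+\gamma_2+\gamma_3=a_1\gamma_1+a_2\gamma_2+a_3\gamma_3=\gamma_4+\gamma_5=0 . \]
If $a_1,a_2,a_3$ are distinct, there are solutions which are not inessential.
\end{ex}

\section{Full mass linearity}

We first describe the fixed components of all the $m$ circles in a common way.
A subset $U\subseteq[m]$ is a \textit{circuit} if $\{v_l\}_{l\in U}$ is a minimal linearly dependent set.
A circuit never belongs to $K$.
We put
\[ S(U):=\{i\in U\mid U\setminus i\in K\},\qquad \calU:=\{U\mid U\text{ is a circuit and }S(U)\neq\emptyset\}. \]

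\begin{lem}\label{circuit}
For each $U\in\calU$ there is a unique relation $\sum_{l\in U}\beta^U_lv_l=0$ such that $\beta^U_i=1$ for all $i\in S(U)$.
All the numbers $\beta^U_l$ $(l\in U)$ are nonzero.
\end{lem}

\begin{proof}
Since $U$ is a circuit, there is a relation $\sum_{l\in U}\beta_lv_l=0$ with all $\beta_l\neq0$, and it is unique up to a scalar.
It suffices to show that $\beta_i=\beta_j$ for distinct $i,j\in S(U)$.

The vectors $\{v_l\}_{l\in U\setminus i}$ are part of a basis of $\frt_\bbZ$, and $v_i$ lies in their span.
Hence $\beta_j/\beta_i$ is an integer.
By symmetry so is $\beta_i/\beta_j$, and thus $\beta_j=\pm\beta_i$.

Suppose that $\beta_j=-\beta_i$.
Then $v_i\equiv v_j$ modulo the span of $\{v_l\}_{l\in U\setminus\{i,j\}}$.
The cones of $U\setminus i$ and $U\setminus j$ span the same subspace, and within it they lie on the same side of their common facet.
So their relative interiors meet, which is impossible for distinct cones of a fan.
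\end{proof}

For $\gamma\in\bbR^m$ and $k\geq0$, we put
\[ \Theta_k(\gamma):=\sum_{i=1}^m\gamma_iD_i^k\in H^{2k}(M). \]

\begin{lem}\label{key}
Let $\gamma$ be admissible.
Then $\Theta_k(\gamma)=0$ for all $k\geq0$.
Moreover, for all $\kappa\in\calC$ and $u\in\bbC$,
\begin{equation}\label{eq:laplace}
\sum_{i=1}^m\gamma_i\int_{\Delta(\kappa)}e^{-u\ell_i(p)}\,dp=0 .
\end{equation}
\end{lem}

\begin{proof}
Fix $\kappa\in\calC$, and for the moment fix $i$ and $u\neq0$.
One fixed component of the circle generated by $v_i$ is $M_i$.
There the normal weight is $1$ and $\ell_i=0$.
The other components are the $M_J$ such that $J\in K$, $i\notin J$ and $J\cup i$ is a circuit.
In other words, they are the $M_{U\setminus i}$ with $U\in\calU$ and $i\in S(U)$.

Consider such a component.
By Lemma \ref{circuit} we have $v_i=-\sum_{l\in U\setminus i}\beta^U_lv_l$, so its normal weights are the numbers $-\beta_l^U$.
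The function $\sum_{l\in U}\beta^U_l\ell_l$ is the constant
\[ \kappa(U):=\sum_{l\in U}\beta^U_l\kappa_l . \]
Since $\beta^U_i=1$, it follows that $\ell_i=\kappa(U)$ on $F_{U\setminus i}$.
Further, $D_i\,D_{U\setminus i}=D_U=0$ gives
\[ D_{U\setminus i}=D_{U\setminus i}\cdot\frac{-u}{D_i-\beta^U_iu}. \]
Therefore the contribution of $M_{U\setminus i}$ to Theorem \ref{localization} is $\int_MD_{U\setminus i}\,\Phi_U(u)$, where
\[ \Phi_U(u):=\frac{-u\,e^{-u\kappa(U)}\,e^\omega}{\prod_{l\in U}(D_l-\beta^U_lu)}\in H^*(M;\bbC). \]
The class $\Phi_U(u)$ does not depend on the choice of $i\in S(U)$.
We have shown that
\[ \int_{\Delta(\kappa)}e^{-u\ell_i(p)}\,dp=\int_M\frac{D_i\,e^\omega}{D_i+u}+\sum_{U\in\calU,\ S(U)\ni i}\ \int_MD_{U\setminus i}\,\Phi_U(u). \]

Now multiply by $\gamma_i$ and sum over $i$.
The terms belonging to a fixed $U\in\calU$ add up to
\[ \int_M\Big(\sum_{i\in S(U)}\gamma_iD_{U\setminus i}\Big)\Phi_U(u). \]
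For $i\in U\setminus S(U)$ we have $D_{U\setminus i}=0$.
So the sum in parentheses is the left side of (\ref{eq:adm}), and it vanishes because $U\notin K$.
Expanding $D_i/(D_i+u)$ in powers of $D_i$, we are left with
\[ \sum_{i=1}^m\gamma_i\int_{\Delta(\kappa)}e^{-u\ell_i(p)}\,dp=\sum_{k=1}^n\frac{(-1)^{k-1}}{u^k}\int_M\Theta_k(\gamma)\,e^\omega . \]
The left side is an entire function of $u$.
The right side is a polynomial in $1/u$ without constant term.
Hence both sides vanish identically.

This proves (\ref{eq:laplace}).
It also shows that $\int_M\Theta_k(\gamma)e^\omega=0$ for all $k\geq1$ and $\kappa\in\calC$, so $\Theta_k(\gamma)=0$ for $k\geq1$ by Lemma \ref{duality}.
Finally, putting $u=0$ in (\ref{eq:laplace}) gives $\Theta_0(\gamma)=\sum\gamma_i=0$.
\end{proof}

Differentiating (\ref{eq:laplace}) at $u=0$ gives $G_\emptyset=0$.
Together with Lemma \ref{mass linear implies admissible}, this recovers McDuff's criterion in the following form.

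\begin{cor}\label{criterion}
A vector $\gamma$ is the coefficient vector of a mass linear function if and only if it is admissible.
\end{cor}

\begin{cor}\label{chern fiber}
If $\gamma$ is admissible, then $\sum_{|J|=k}\sum_{j\in J}\gamma_jD_{J\setminus j}=0$ for every $k$, where $J$ runs over all the $k$-element subsets of $[m]$.
\end{cor}

\begin{proof}
The class in question is the component of degree $2(k-1)$ of
\[ \sum_j\gamma_j\prod_{l\neq j}(1+D_l)=\prod_l(1+D_l)\cdot\sum_{r\geq0}(-1)^r\Theta_r(\gamma), \]
which is zero by Lemma \ref{key}.
\end{proof}

\begin{thm}\label{chern}
Every unipotent isomorphism $\varphi\colon H^*(E_\xi;R)\to H^*(E_{\xi'};R)$ preserves the total Chern class, and hence the total Pontrjagin class.
\end{thm}

\begin{proof}
Write $\varphi$ as in (\ref{eq:unipotent}).
By Lemma \ref{unipotent}, $\gamma$ is admissible.
Since $x^2=0$,
\[ \varphi\Big(\prod_l(1+z_l)\Big)=\prod_l(1+z_l)+x\sum_j\gamma_j\prod_{l\neq j}(1+z_l). \]
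The last term vanishes by Corollary \ref{chern fiber}, as the integral cohomology is torsion-free.
The factor $(1+x)^2$ is fixed by $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 1}]
Let $\gamma$ be the coefficient vector of a mass linear function.
It is admissible by Lemma \ref{mass linear implies admissible}.
By (\ref{eq:GJ}), (\ref{eq:vol}) and Corollary \ref{chern fiber},
\[ \sum_{|J|=k}G_J=-\int_M\Big(\sum_{|J|=k}\sum_{j\in J}\gamma_jD_{J\setminus j}\Big)e^\omega=0 \]
for every $k$.
This is (\ref{eq:skeleton}), so the function is fully mass linear.

The Taylor coefficients of (\ref{eq:laplace}) at $u=0$ give the second assertion for polynomial $f$.
The general case follows by uniform approximation on a compact interval.
\end{proof}

\section{Toric Fano manifolds}

In this section we identify $H^2(M;\bbZ)$ with the Picard group of $M$ and write $h^q(L)$ for $\dim H^q(M,L)$.
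We use two known results.
The first is the Kawamata--Viehweg vanishing theorem \cite[Theorem 4.3.1]{Laz}: if $L$ is a nef and big line bundle on a projective manifold $X$, then $H^q(X,K_X+L)=0$ for $q>0$.
The second is the following.

\begin{thm}[{Batyrev \cite[Proposition 3.2]{Bat}}]\label{batyrev}
The fan of a projective toric manifold of positive dimension has a minimal non-face whose ray generators add up to zero.
\end{thm}

The next two lemmas do not need the Fano condition.

\begin{lem}\label{zero sum}
If $\gamma$ is admissible and $P$ is a minimal non-face of $K$, then $\sum_{j\in P}\gamma_j=0$.
\end{lem}

\begin{proof}
Multiply (\ref{eq:adm}) for $U=P$ by $\Td(M)\prod_{l\in P}(1-e^{-D_l})/D_l$ and integrate.
Since $D_jD_{P\setminus j}=0$, the factor with $l=j$ can be omitted from the $j$-th term.
By the Koszul resolution and the Riemann--Roch theorem, that term equals
\[ \gamma_j\int_M\Td(M)\prod_{l\in P\setminus j}(1-e^{-D_l})=\gamma_j\,\chi(M_{P\setminus j},\calO). \]
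The toric manifold $M_{P\setminus j}$ is nonempty, so $\chi(M_{P\setminus j},\calO)=1$.
\end{proof}

\begin{lem}\label{not contracted}
Let $\gamma$ be admissible and $\gamma_j\neq0$.
If $L$ is a nef and big line bundle on $M$, then $L|_{M_j}$ is nef and big.
\end{lem}

\begin{proof}
Write $L=\sum\kappa_iD_i$ with $\kappa$ in the closure of $\calC$.
The polytope $\Delta(\kappa)$ is $n$-dimensional, and $\Sigma$ refines its normal fan.
Suppose that $L|_{M_j}$ is not big.
Then the face of $\Delta(\kappa)$ on which $\ell_j=0$ has dimension at most $n-2$.
Its normal cone $\sigma$ is strongly convex, has dimension at least two, and contains $v_j$ in its relative interior.

Consider the cones of $\Sigma$ which lie in $\sigma$ and contain $v_j$.
Their images in $\mathrm{span}(\sigma)/\bbR v_j$ form a complete nonsingular fan of positive dimension.
This fan is projective, because it is a subfan of the fan of $M_j$ and a strictly convex support function restricts to one.
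By Theorem \ref{batyrev}, there are a set $P\subseteq[m]\setminus j$ with $|P|\geq2$ and a number $a$ such that
\[ v_l\in\sigma\ \text{ and }\ P\setminus l\in K\quad(l\in P),\qquad \sum_{l\in P}v_l=av_j . \]
Since $\sigma$ is strongly convex, $a>0$.
Hence $v_j$ lies in the relative interior of the cone spanned by $\{v_l\}_{l\in P}$, and so $P\notin K$.
Thus $P$ is a minimal non-face of $K$, and $\sum_{l\in P}\gamma_l=0$ by Lemma \ref{zero sum}.

On the other hand, $\sum\gamma_iD_i=\Theta_1(\gamma)=0$ by Lemma \ref{key}.
So there is $p\in\frt^*$ with $\gamma_i=\langle p,v_i\rangle$ for all $i$.
Then $a\gamma_j=\sum_{l\in P}\gamma_l=0$, a contradiction.
\end{proof}

From now on $M$ is Fano, that is, $c:=\sum D_i=-K_M$ is ample.

\begin{lem}\label{nef and big}
For every $i$, the class $c-D_i$ is nef and big.
\end{lem}

\begin{proof}
The vertices of $\Delta:=\Delta(1,\ldots,1)$ are lattice points, so $\ell_i\geq1$ at every vertex outside the $i$-th facet.
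Hence, for $0\leq t<1$, the polytope $\Delta\cap\{\ell_i\geq t\}$ has normal fan $\Sigma$.
Thus $c-tD_i$ is ample for these $t$, and $c-D_i$ is nef.
Its polytope $\Delta\cap\{\ell_i\geq1\}$ contains a half-ball centered at the origin, so it is big.
\end{proof}

\begin{lem}\label{vanishing}
Let $\gamma$ be admissible and $\gamma_j\neq0$.
Then $h^q(D_j-D_i)=0$ for all $i$ and all $q>0$.
\end{lem}

\begin{proof}
Put $L:=c-D_i$.
We have $-D_i=K_M+L$, and adjunction gives $(D_j-D_i)|_{M_j}=K_{M_j}+L|_{M_j}$.
So there is an exact sequence
\[ 0\to\calO_M(K_M+L)\to\calO_M(D_j-D_i)\to\calO_{M_j}(K_{M_j}+L|_{M_j})\to0 . \]
By Lemmas \ref{nef and big} and \ref{not contracted}, both $L$ and $L|_{M_j}$ are nef and big.
Hence the two outer terms have no higher cohomology.
\end{proof}

The last step is the familiar triangularity argument for a strong exceptional collection of line bundles.

\begin{prop}\label{inessential}
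On a toric Fano manifold, every admissible vector is inessential.
\end{prop}

\begin{proof}
For $L\in H^2(M;\bbZ)$ put $g(L):=\sum_{i:\,D_i=L}\gamma_i$, and suppose that $g$ is not identically zero.
Among the classes with $g(L)\neq0$, choose one for which $\int_ML\,c^{n-1}$ is smallest.
Take $j$ with $D_j=L$ and $\gamma_j\neq0$.

Lemma \ref{key} gives $\sum_i\gamma_ie^{-D_i}=0$.
We multiply this by $e^{D_j}\Td(M)$ and integrate.
By the Riemann--Roch theorem and Lemma \ref{vanishing},
\[ 0=\sum_i\gamma_i\,h^0(D_j-D_i)=\sum_{L'}g(L')\,h^0(L-L'). \]
If $L'\neq L$ and $g(L')\neq0$, then $L-L'$ is a nontrivial line bundle of nonpositive degree with respect to $c$, so $h^0(L-L')=0$.
The sum therefore equals $g(L)$, which is a contradiction.
\end{proof}

Recall that $M$ is a K\"ahler quotient of $\bbC^m$ by the kernel $N$ of the homomorphism $T^m\to T$ given by $v_1,\ldots,v_m$.
The torus $N$ acts on the $i$-th and $j$-th coordinates by the same character exactly when $D_i=D_j$.
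Let $m_1,\ldots,m_s$ be the sizes of the resulting groups of coordinates.
Then
\[ \Isom(M)=\big(U(m_1)\times\cdots\times U(m_s)\big)/N \]
(see \cite{MT1}), and $T=T^m/N$ is a maximal torus of this compact connected group.

\begin{proof}[Proof of Theorem \ref{main 2}]
The first assertion follows from Corollary \ref{criterion} and Proposition \ref{inessential}.

Every element of $\pi_1(\Isom(M))$ is represented by a circle $\Lambda_\xi$ in the maximal torus $T$.
Suppose that $\Lambda_\xi$ is contractible in $\hAut(M)$.
By Remark \ref{null loop}, $\xi=\sum\gamma_iv_i$ for an admissible $\gamma\in\bbZ^m$, and $\gamma$ is inessential by Proposition \ref{inessential}.
Hence $\Lambda_\xi$ lifts to the loop $t\mapsto\mathrm{diag}(t^{\gamma_1},\ldots,t^{\gamma_m})$, which lies in $SU(m_1)\times\cdots\times SU(m_s)$.
This group is simply connected, so $\Lambda_\xi$ is contractible in $\Isom(M)$.

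The last assertion holds because $\Isom(M)\to\hAut(M)$ factors through $\Symp(M)$.
\end{proof}

Example \ref{example} shows that Proposition \ref{inessential} fails without the Fano condition.

\section{Mass linear loops of diffeomorphisms}

We return to an arbitrary projective toric manifold $M$.

\begin{lem}\label{homotopy}
An element $H\in\frt_\bbZ$ is mass linear if and only if $\Lambda_H$ has finite order in $\pi_1(\hAut(M))$.
\end{lem}

\begin{proof}
If $\Lambda_{dH}$ is contractible in $\hAut(M)$ for some $d\geq1$, then $dH$ is mass linear by Remark \ref{null loop} and Corollary \ref{criterion}.
Hence so is $H$.

Conversely, let $H=H_\gamma$ be mass linear with coefficients $\gamma$.
The admissible vectors form a subspace of $\bbR^m$ defined over $\bbQ$.
The map $\gamma\mapsto H_\gamma$ is injective on it, since a mass linear function determines its coefficients.
Hence $\gamma\in\bbQ^m$, and Lemma \ref{unipotent} applied to $-\gamma$ gives a unipotent isomorphism $\varphi\colon H^*(E_H;\bbQ)\to H^*(E_0;\bbQ)$.

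Both spaces are simply connected projective manifolds, so they are formal over $\bbQ$ \cite{DGMS,Sul}.
Thus $\varphi$ is induced by a homotopy equivalence $(E_0)_\bbQ\to(E_H)_\bbQ$ of the rationalizations.
Since $H^3(E_0;\bbQ)=0$, a map $(E_0)_\bbQ\to S^2_\bbQ$ is determined up to homotopy by its effect on $H^2$.
As $\varphi(x)=x$, the equivalence commutes up to homotopy with the projections to $S^2_\bbQ$.
Therefore the rationalization of the bundle $E_H$ is fiber homotopically trivial.
This means that $\Lambda_H$ vanishes in $\pi_1(\hAut(M_\bbQ))$, which is $\pi_1(\hAut(M))\otimes\bbQ$ because $M$ is a simply connected finite complex \cite{HMR}.
\end{proof}

We use the following facts from surgery theory, valid for a closed simply connected smooth manifold $M$ of dimension $2n\geq6$ (see \cite{Wall,BM}).
The group $\pi_2(\hAut(M)/\bDiff(M))$ is the smooth structure set $\mathcal{S}_\partial(M\times D^2)$ relative to the boundary.
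There is an exact sequence of groups
\[ 0=L_{2n+3}(\bbZ)\longrightarrow\mathcal{S}_\partial(M\times D^2)\overset{\eta}{\longrightarrow}[(M\times D^2)/(M\times S^1),\,G/O]. \]
The group on the right is finitely generated.
Modulo torsion, its elements are detected by the rational Pontrjagin classes of their images under $G/O\to BO$.

\begin{proof}[Proof of Theorem \ref{main 3}]
The equivalence of (a) and (b) is Lemma \ref{homotopy}.
Condition (c) implies (b), since a block diffeomorphism gives a homotopy equivalence.

Assume (b), and choose a contraction of $\Lambda_{dH}$ in $\hAut(M)$ for some $d\geq1$.
It defines an element $\theta\in\pi_2(\hAut(M)/\bDiff(M))$ whose boundary in $\pi_1(\bDiff(M))$ is the class of $\Lambda_{dH}$.
The element $\theta$ is represented by a fiberwise self homotopy equivalence of $M\times D^2$ which is given by $\Lambda_{dH}$ on the boundary.
Gluing it to the identity of a second copy of $M\times D^2$, we obtain a fiber homotopy equivalence $f\colon E_{\pm dH}\to E_0$.
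The sign depends only on the orientation convention for clutching functions.

The isomorphism $f^*$ is unipotent, so it preserves the Pontrjagin classes by Theorem \ref{chern}.
The pullback of $\eta(\theta)$ to $E_0=M\times S^2$ is the normal invariant of $f$.
Its image in $BO$ is the difference of the two stable tangent bundles, identified through $f$, and hence has trivial Pontrjagin classes.
The cohomology of $(M\times D^2,M\times S^1)$ injects into that of $M\times S^2$, so $\eta(\theta)$ has finite order.
Since $\eta$ is injective, $\theta$ has finite order, and so does its boundary $\Lambda_{dH}$.
This proves (c).
\end{proof}

\end{document}
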